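\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\rge}{rge}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wto}{\rightharpoonup}

\title[Global bifurcation of homoclinic solutions]
{Global bifurcation of homoclinic solutions by the Leray--Schauder degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34C37, 34C23, 47H11}
\keywords{Homoclinic orbits, global bifurcation, Leray--Schauder degree, weighted spaces.}

\begin{document}

\begin{abstract}
We give a short proof of the global bifurcation theorem of Secchi and Stuart for
homoclinic solutions of Hamiltonian systems. Once the unknown is multiplied by
$(1+t^2)^{1/2}$, the ordinary Leray--Schauder degree suffices.
\end{abstract}

\maketitle

\section{Introduction}

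This paper is concerned with those solutions of the Hamiltonian system
\begin{equation}\label{sys}
Jx'(t)=\nabla H(t,x(t),\lambda)
\end{equation}
that satisfy
\begin{equation}\label{hom}
x(t)\to0\quad\text{as }|t|\to\infty .
\end{equation}
Here $\lambda$ is a real parameter, $J$ is a real $2N\times2N$ matrix with
$J^T=J^{-1}=-J$, and $\nabla H$ is the gradient of $H(t,\xi,\lambda)$ with respect to
$\xi\in\R^{2N}$, which vanishes at $\xi=0$. Secchi and Stuart \cite{ss} considered
asymptotically periodic systems whose limits are hyperbolic at the origin and have no
homoclinic solutions. They proved that a transversal crossing of odd multiplicity
produces a global branch of solutions in $\R\times H^1$. We give a simpler proof of
their theorem, with the same hypotheses and the same conclusion.

The obstacle is that the nonlinear term is not compact from $H^1$ into $L^2$. In
\cite{ss} it is overcome by the degree for proper Fredholm maps \cite{fpr,pr}, through
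a bifurcation theorem from \cite{rs}. The recent work of Longo, P\"otzsche and Skiba
\cite{lps} on Carath\'eodory equations rests on the same theory. We remove the obstacle
instead by the substitution
\[
x=\rho y,\qquad \rho(t)=(1+t^2)^{-1/2}.
\]
Because $\rho$ vanishes at infinity, the nonlinear term becomes compact. Because
$\rho'/\rho$ vanishes at infinity, the linear part changes only by a compact operator,
however weak the hyperbolicity may be. The classical argument of Rabinowitz \cite{r}
then gives a global branch for $y$. A normalisation argument shows that $y$ stays bounded
as long as $x$ does, so the branch is global for $x$ too. We need no degree for Fredholm
maps and no exponential decay estimates.

Weights have been used before to recover compactness in bifurcation problems on the
line. The closest precedents we know are those of Mari\c{s} \cite{maris}, for travelling
waves, and Mandel \cite{mandel}, for a Schr\"odinger system. An abstract bifurcation
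theorem for compact perturbations of a linear Fredholm path is given by Stuart and Zhou
\cite[Theorem A.1]{sz}. The translation argument in Theorem \ref{proper} comes from
\cite{rs,ss}, Lemma \ref{param} is a case of results of Fitzpatrick and Pejsachowicz
\cite{fp}, and Lemma \ref{fred} goes back to Palmer \cite{palmer}. We give direct proofs
of these three statements. Our contribution is the reduction to a compact problem, and the
return to the unweighted norm, in the proof of Theorem \ref{main}. That theorem contains
\cite[Theorem 4.11]{ss}. The main result of \cite{ss}, Theorem 5.5 there, is deduced as
Theorem \ref{explicit}.

\bigskip
\noindent\textbf{Notation}
\begin{itemize}
\item $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and scalar product.
\item $L^2=L^2(\R,\R^{2N})$ has norm $\|\cdot\|_2$, and $H^1=H^1(\R,\R^{2N})$ has norm
$\|\cdot\|$. Weak convergence in $H^1$ is written $\wto$. It implies locally uniform
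convergence.
\item $C_b$ is the space of bounded continuous functions on $\R$, with scalar, vector or
matrix values and norm $\|\cdot\|_\infty$. Its subspace $C_d$ consists of the functions
that vanish at infinity. The space $H^1$ embeds continuously in $C_d$.
\item $GL(H^1,L^2)$ is the set of isomorphisms from $H^1$ onto $L^2$.
\item $\pi(\lambda,x)=\lambda$, and $\Lambda$ always denotes an open interval.
\end{itemize}

\section{A review of the Leray--Schauder degree}

Let $X$ be a real Banach space. We call $\Phi\colon\Lambda\times X\to X$ a
\emph{compact field} if the map $(\lambda,y)\mapsto y-\Phi(\lambda,y)$ is continuous and
sends $[a,b]\times W$ into a compact set whenever $[a,b]\subset\Lambda$ and $W$ is
bounded. The same term is used when there is no parameter. If $0$ is an isolated zero of
a compact field $\Psi$, its Leray--Schauder index is written $\ind\Psi$. We use the
following textbook facts; see \cite{d,k} for the first three and \cite{w} for the last.

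\begin{itemize}
\item[(D1)] If $\Psi(0)=0$ and $D\Psi(0)$ exists and is injective, then
$\ind\Psi=\ind D\Psi(0)$. The index of an injective linear compact field is invariant
under conjugation, and is constant along continuous paths of such fields.
\item[(D2)] Let $R$ be a bounded linear operator with values in a finite-dimensional
subspace $V$. Then $I-R$ is invertible if and only if $\det(I-R)|_V\ne0$, and in that case
$\ind(I-R)$ is the sign of this determinant.
\item[(D3)] Let $\Sigma$ be compact and relatively open in the set of zeros of $\Phi$ in
$[a,b]\times X$. The degree of the slice $\Sigma_\lambda$ is the degree of
$\Phi(\lambda,\cdot)$ on a bounded neighbourhood of $\Sigma_\lambda$ whose closure contains
no other zero. It is independent of $\lambda\in[a,b]$, it is additive, and it vanishes if
the slice is empty.
\item[(D4)] A compact connected component of a locally compact metric space is contained
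in a set that is both compact and open.
\end{itemize}

These facts give the alternative of Rabinowitz \cite{r} in the following form. The usual
proof is recalled in the Appendix.

\begin{theorem}\label{rab}
Let $\Phi$ be a compact field with $\Phi(\cdot,0)=0$, let
$Z_\Phi=\{(\lambda,y): y\neq0,\ \Phi(\lambda,y)=0\}$, and let
$[\lambda_0-\varepsilon,\lambda_0+\varepsilon]\subset\Lambda$. Suppose that
$(\lambda,0)\notin\overline{Z_\Phi}$ for $0<|\lambda-\lambda_0|\le\varepsilon$, and that
\[
\ind\Phi(\lambda_0-\varepsilon,\cdot)\ne\ind\Phi(\lambda_0+\varepsilon,\cdot).
\]
Then the component of $Z_\Phi\cup\{(\lambda_0,0)\}$ containing $(\lambda_0,0)$ is not
compact.
\end{theorem}

\section{The functional setting}

Throughout the paper we make the standing hypotheses of \cite{ss}.

\begin{itemize}
\item[(H1)] $H$ is continuous on $\R\times\R^{2N}\times\R$ and of class $C^2$ in $\xi$,
and $\nabla H(t,0,\lambda)=0$.
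\item[(H2)] $\nabla H$, $D_\xi^2H$, $D_\lambda\nabla H$, $D_\lambda D_\xi^2H$ and
$D_\xi D_\lambda\nabla H$ exist and are continuous.
\item[(H3)] For each $\lambda$, the families $\{\nabla H(t,\cdot,\lambda)\}_{t\in\R}$ and
$\{D_\xi^2H(t,\cdot,\lambda)\}_{t\in\R}$ are equicontinuous at every $\xi$. The family
$\{D_\lambda D_\xi^2H(t,\cdot,\cdot)\}_{t\in\R}$ is equicontinuous at every $(\xi,\lambda)$.
\item[(H4)] $D_\xi^2H(\cdot,0,0)$ and $D_\lambda D_\xi^2H(\cdot,0,0)$ are bounded.
\item[(H$^\infty$)] For each $\lambda$ there are maps
$g^\pm(\cdot,\cdot,\lambda)\colon\R\times\R^{2N}\to\R^{2N}$, continuous together with
$D_\xi g^\pm(\cdot,\cdot,\lambda)$, which vanish at $\xi=0$, are periodic in $t$ with
periods $\tau^\pm=\tau^\pm(\lambda)>0$, and satisfy
\[
D_\xi^2H(t,\xi,\lambda)-D_\xi g^\pm(t,\xi,\lambda)\to0\quad\text{as }t\to\pm\infty,
\]
uniformly for bounded $\xi$.
\end{itemize}

Integration in $\xi$ shows that also $\nabla H-g^\pm\to0$ as $t\to\pm\infty$, uniformly
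for bounded $\xi$. We put
\begin{gather*}
A_\lambda=D_\xi^2H(\cdot,0,\lambda),\qquad
T_\lambda=D_\lambda D_\xi^2H(\cdot,0,\lambda),\qquad
L_\lambda u=Ju'-A_\lambda u,\\
B(\lambda,x)(t)=\int_0^1\{D_\xi^2H(t,sx(t),\lambda)-A_\lambda(t)\}\,ds,
\end{gather*}
and, for $x\in H^1$,
\begin{equation}\label{F}
F(\lambda,x)=Jx'-\nabla H(\cdot,x,\lambda)=L_\lambda x-B(\lambda,x)x .
\end{equation}
The zeros of $F$ are classical solutions of \eqref{sys}, \eqref{hom}. The routine proof of
the next lemma is in the Appendix.

\begin{lemma}\label{reg}
\begin{itemize}
\item[(i)] The map $(\xi,\lambda)\mapsto D_\xi^2H(\cdot,\xi,\lambda)\in C_b$ is continuous,
and $\lambda\mapsto A_\lambda\in C_b$ is of class $C^1$ with derivative $T_\lambda$.
\item[(ii)] $B\colon\R\times C_d\to C_d$ is continuous, and $B(\lambda,0)=0$.
\item[(iii)] $F\in C^1(\R\times H^1,L^2)$, and $D_xF(\lambda,x)-L_\lambda$ is multiplication
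by an element of $C_d$.
\end{itemize}
\end{lemma}

Multiplication by an element of $C_d$ is a compact operator from $H^1$ into $L^2$, and also
from $H^1$ into $C_d$. This follows from Ascoli's theorem when the multiplier has compact
support, and by uniform approximation in general. Hence, by (ii),
\begin{equation}\label{comp}
\lambda_n\to\lambda,\ \ \|x_n-x\|_\infty\to0,\ \ u_n\wto u
\quad\Longrightarrow\quad B(\lambda_n,x_n)u_n\to B(\lambda,x)u\ \text{ in }L^2
\end{equation}
for $x_n,x\in C_d$. Let $P_\lambda$ be the orthogonal projection of $L^2$ onto
$\ker L_\lambda$, and let
\[
N(\lambda)=\{u\in C^1(\R,\R^{2N})\cap C_d: Ju'=A_\lambda u\}.
\]

\begin{lemma}\label{lin}
Suppose that $L_\lambda\colon H^1\to L^2$ is a Fredholm operator.
\begin{itemize}
\item[(i)] Its index is zero, $P_\lambda L_\lambda=0$, and
$L_\lambda+P_\lambda\in GL(H^1,L^2)$.
\item[(ii)] If $\lambda_n\to\lambda$, $u_n\wto u$ and $L_{\lambda_n}u_n$ converges in $L^2$,
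then $u_n\to u$ in $H^1$.
\item[(iii)] $\ker L_\lambda=N(\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A function $f\in L^2$ is orthogonal to $\rge L_\lambda$ exactly when $Jf'=A_\lambda f$
in the sense of distributions, that is, when $f\in\ker L_\lambda$. As the range is closed,
$L^2$ is the orthogonal sum of $\rge L_\lambda$ and $\ker L_\lambda$. This gives (i).

(ii) We have $(L_\lambda-L_{\lambda_n})u_n\to0$ and $P_\lambda u_n\to P_\lambda u$. Thus
$(L_\lambda+P_\lambda)u_n$ converges in $L^2$, and (i) applies.

(iii) Clearly $\ker L_\lambda\subset N(\lambda)$. Given $u\in N(\lambda)$, set
$\chi_n(t)=\min\{1,(n+1-|t|)_+\}$ and $v_n=P_\lambda(\chi_nu)$. Then
$(L_\lambda+P_\lambda)(\chi_nu-v_n)=\chi_n'Ju\to0$ in $L^2$, so $v_n(0)\to u(0)$ by (i).
The subspace $\{v(0):v\in\ker L_\lambda\}$ of $\R^{2N}$ is closed. Hence $u(0)=v(0)$ for some
$v\in\ker L_\lambda$, and $u=v$ by uniqueness for the initial value problem.
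\end{proof}

\section{Admissible intervals}

Following \cite{ss}, we call $\Lambda$ \emph{admissible} if $D_xF(\lambda,x)$ is Fredholm
of index zero on $\Lambda\times H^1$, and $F^{-1}(K)\cap W$ is compact whenever
$K\subset L^2$ is compact and $W\subset\R\times H^1$ is closed and bounded with
$\overline{\pi W}\subset\Lambda$. Consider the following conditions.

\begin{itemize}
\item[(A1)] $L_\lambda$ is a Fredholm operator for every $\lambda\in\Lambda$.
\item[(A2)] For every $\lambda\in\Lambda$, neither of the systems $Jz'=g^\pm(t,z,\lambda)$
has a nonzero solution in $H^1$.
\end{itemize}

\begin{theorem}\label{proper}
Assume (A1) and (A2). If $\lambda_n\to\lambda\in\Lambda$, $x_n\wto x$ and
$F(\lambda_n,x_n)$ converges in $L^2$, then $x_n\to x$ in $H^1$. Moreover, $\Lambda$ is
admissible.
\end{theorem}

\begin{proof}
We claim that $x_n\to x$ uniformly. The convergence is locally uniform and $x\in C_d$. So
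if the claim fails then, along a subsequence, $|x_n(t_n)|\ge\delta>0$ with $|t_n|\to\infty$.
Suppose that $t_n\to+\infty$, the other case being symmetric. Choose
$s_n\in\tau^+(\lambda)\mathbb Z$ with $t_n-s_n$ bounded. Along a further subsequence
$z_n=x_n(\cdot+s_n)\wto z$, and $z\ne0$ by locally uniform convergence. Now
\[
Jz_n'(t)-\nabla H(t+s_n,z_n(t),\lambda_n)=F(\lambda_n,x_n)(t+s_n).
\]
The right side tends to $0$ in $L^2_{\rm loc}$, because $F(\lambda_n,x_n)$ converges in
$L^2$ and $s_n\to\infty$. By Lemma \ref{reg}(i), replacing $\lambda_n$ by $\lambda$ on the
left causes an error that tends to $0$ uniformly. By (H$^\infty$), the term
$\nabla H(t+s_n,z_n(t),\lambda)$ tends to $g^+(t,z(t),\lambda)$ locally uniformly. Thus
$Jz'=g^+(t,z,\lambda)$, contrary to (A2). This proves the claim.

By \eqref{comp}, $L_{\lambda_n}x_n=F(\lambda_n,x_n)+B(\lambda_n,x_n)x_n$ converges in $L^2$,
and Lemma \ref{lin}(ii) gives $x_n\to x$ in $H^1$. Since bounded sequences in $H^1$ have
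weakly convergent subsequences, the sets $F^{-1}(K)\cap W$ are compact. Finally,
$D_xF(\lambda,x)$ is a compact perturbation of $L_\lambda$ by Lemma \ref{reg}(iii), so it
is Fredholm of index zero.
\end{proof}

\section{Global bifurcation}

We now fix $\lambda_0\in\Lambda$ and add the crossing condition.

\begin{itemize}
\item[(A3)] The dimension $k$ of $N(\lambda_0)$ is odd, and for each nonzero
$u\in N(\lambda_0)$ there is $v\in N(\lambda_0)$ with
$\int_\R\langle T_{\lambda_0}u,v\rangle\,dt\neq0$.
\end{itemize}

\begin{lemma}\label{param}
Assume (A1) and (A3). There are $\varepsilon>0$ and a continuous path
$S\colon\Lambda\to GL(H^1,L^2)$ such that every $S_\lambda-L_\lambda$ has finite rank,
$L_\lambda$ is invertible for $0<|\lambda-\lambda_0|\le\varepsilon$, and
$\ind(S_\lambda^{-1}L_\lambda)$ takes opposite values at $\lambda=\lambda_0\pm\varepsilon$.
\end{lemma}

\begin{proof}
Write $P=P_{\lambda_0}$ and $V=\ker L_{\lambda_0}=N(\lambda_0)$. Near $\lambda_0$ take
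$S_\lambda=L_\lambda+P$, which is invertible. Then $S_\lambda^{-1}L_\lambda$ is conjugate to
$L_\lambda S_\lambda^{-1}=I-PS_\lambda^{-1}$. For $u\in V$ we have
$S_\lambda u=u-(A_\lambda-A_{\lambda_0})u$. Since $PS_{\lambda_0}=P$, it follows that
\[
(I-PS_\lambda^{-1})u=-PS_\lambda^{-1}(A_\lambda-A_{\lambda_0})u
=(\lambda_0-\lambda)\{PT_{\lambda_0}u+o(1)\}\quad\text{as }\lambda\to\lambda_0 .
\]
The determinant of $I-PS_\lambda^{-1}$ on $V$ is therefore
$(\lambda_0-\lambda)^k\{\det(PT_{\lambda_0}|_V)+o(1)\}$. By (A3),
$\det(PT_{\lambda_0}|_V)\ne0$ and $k$ is odd. So (D2) gives the assertions on
$[\lambda_0-\varepsilon,\lambda_0+\varepsilon]$ for small $\varepsilon$.

It remains to extend $S$. For each $\mu\in\Lambda$, the operator $L_\lambda+P_\mu$ is
invertible for $\lambda$ near $\mu$. Hence there are points
$\lambda_0+\varepsilon=\mu_1<\mu_2<\cdots$ tending to $\sup\Lambda$, and operators $R_j$ of
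finite rank, such that $L_\lambda+R_j$ is invertible on $[\mu_j,\mu_{j+1}]$. Define
successively
\[
S_\lambda=S_{\mu_j}(L_{\mu_j}+R_j)^{-1}(L_\lambda+R_j),\qquad \mu_j\le\lambda\le\mu_{j+1}.
\]
The product of the first two factors is the identity plus an operator of finite rank, so
$S_\lambda-L_\lambda$ has finite rank. The extension to the left is made in the same way.
\end{proof}

Let $Z=\{(\lambda,x)\in\Lambda\times H^1:x\ne0,\ F(\lambda,x)=0\}$, and let $C$ be the
component of $Z\cup\{(\lambda_0,0)\}$ containing $(\lambda_0,0)$.

\begin{theorem}\label{main}
Assume (A1) to (A3). Then there is $\varepsilon>0$ such that
$L_\lambda=D_xF(\lambda,0)$ is invertible for $0<|\lambda-\lambda_0|\le\varepsilon$, and at
least one of the following holds.
\begin{itemize}
\item[(1)] $C$ is unbounded in $\R\times H^1$.
\item[(2)] $\overline C$ contains a point $(\lambda_1,0)$ such that $\lambda_1\in\Lambda$,
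$|\lambda_1-\lambda_0|>\varepsilon$ and $L_{\lambda_1}$ is not invertible.
\item[(3)] $\overline{\pi C}$ meets the boundary of $\Lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\varepsilon$ and $S$ from Lemma \ref{param}.

\smallskip
\emph{Step 1: a compact field.} Let $\rho(t)=(1+t^2)^{-1/2}$ and
$p=-\rho'/\rho=t/(1+t^2)$. Both functions belong to $C_d$, and \eqref{F} gives
\begin{equation}\label{conj}
F(\lambda,\rho y)=\rho\,\{L_\lambda y-pJy-B(\lambda,\rho y)y\}.
\end{equation}
Define $\Phi\colon\Lambda\times H^1\to H^1$ by
\begin{align*}
\Phi(\lambda,y)&=S_\lambda^{-1}\{L_\lambda y-pJy-B(\lambda,\rho y)y\}\\
&=y-S_\lambda^{-1}\{(S_\lambda-L_\lambda)y+pJy+B(\lambda,\rho y)y\}.
\end{align*}
Let $\lambda_n\to\lambda\in\Lambda$ and $y_n\wto y$. Then $\rho y_n\to\rho y$ uniformly, so
$B(\lambda_n,\rho y_n)y_n\to B(\lambda,\rho y)y$ in $L^2$ by \eqref{comp}. The other two
terms in the last bracket converge in $L^2$ because $S_\lambda-L_\lambda$ and $pJ$ are
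compact and $S_\lambda-L_\lambda$ is continuous in $\lambda$. Thus $\Phi$ is a compact field.
By \eqref{conj}, the continuous map $(\lambda,y)\mapsto(\lambda,\rho y)$ sends $Z_\Phi$
into $Z$.

\smallskip
\emph{Step 2: the index changes.} Suppose that $L_\lambda$ is invertible. By \eqref{F} and
Lemma \ref{reg}, there is $c>0$ such that $\|F(\mu,x)\|_2\ge c\|x\|$ for $(\mu,x)$ near
$(\lambda,0)$. Hence
\begin{equation}\label{iso}
(\lambda,0)\notin\overline Z,\quad\text{and consequently}\quad
(\lambda,0)\notin\overline{Z_\Phi}.
\end{equation}
The derivative of $\Phi(\lambda,\cdot)$ at $0$ is $S_\lambda^{-1}(L_\lambda-pJ)$. For
$0\le s\le1$, the linear compact field $S_\lambda^{-1}(L_\lambda-spJ)$ is injective, since
\[
\rho^s(L_\lambda-spJ)y=L_\lambda(\rho^sy).
\]
So $\ind\Phi(\lambda,\cdot)=\ind(S_\lambda^{-1}L_\lambda)$ by (D1). Lemma \ref{param} and
Theorem \ref{rab} now show that the component $D$ of $Z_\Phi\cup\{(\lambda_0,0)\}$
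containing $(\lambda_0,0)$ is not compact.

\smallskip
\emph{Step 3: removing the weight.} Suppose that (1), (2) and (3) all fail. We shall
prove that $D$ is compact, contradicting Step 2. Let $(\lambda_n,y_n)$ be a sequence in $D$,
and put $x_n=\rho y_n$. The image of $D$ under $(\lambda,y)\mapsto(\lambda,\rho y)$ is
connected, so $(\lambda_n,x_n)\in C$. As (1) and (3) fail, we may assume that
$\lambda_n\to\lambda\in\Lambda$ and $x_n\wto x$. Then $x_n\to x$ in $H^1$ by Theorem
\ref{proper}.

The sequence $y_n$ is bounded. Otherwise, along a subsequence, $\|y_n\|\to\infty$ and
$v_n=y_n/\|y_n\|\wto v$. Since $\rho v_n=x_n/\|y_n\|\to0$, we have $v=0$. By \eqref{conj}
and \eqref{comp},
\[
L_{\lambda_n}v_n=pJv_n+B(\lambda_n,x_n)v_n\to0\quad\text{in }L^2 .
\]
Lemma \ref{lin}(ii) gives $v_n\to0$ in $H^1$, which is absurd because $\|v_n\|=1$.

As $\Phi$ is a compact field, a subsequence of $(\lambda_n,y_n)$ now converges to a zero
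$(\lambda,y)$ of $\Phi$. If $y=0$ and $\lambda\ne\lambda_0$, then
$(\lambda,0)\in\overline C\cap\overline Z$. By \eqref{iso}, $L_\lambda$ is then not
invertible, so $|\lambda-\lambda_0|>\varepsilon$ and (2) holds, contrary to assumption.
Hence $(\lambda,y)\in Z_\Phi\cup\{(\lambda_0,0)\}$. Components are relatively closed, so
$(\lambda,y)\in D$. Thus $D$ is compact.
\end{proof}

\section{Explicit criteria}

It remains to derive (A1) and (A2) from the conditions on the Hamiltonian used in
\cite[Theorem 5.5]{ss}. Put $A_\lambda^\pm=D_\xi g^\pm(\cdot,0,\lambda)$ and
$L_\lambda^\pm u=Ju'-A_\lambda^\pm u$.

\begin{lemma}\label{fred}
Suppose that the periodic systems $Ju'=A_\lambda^\pm(t)u$ have no characteristic multiplier
of modulus one. Then $L_\lambda^\pm\in GL(H^1,L^2)$, and $L_\lambda$ is a Fredholm operator.
\end{lemma}

\begin{proof}
By Floquet's theorem, each system has a complex fundamental matrix $Q(t)e^{tE}$, where $Q$
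is periodic, invertible and of class $C^1$, and $E$ has no eigenvalue on the imaginary axis.
Then $L_\lambda^\pm(Qv)=JQ(v'-Ev)$. The Fourier transform shows that $v\mapsto v'-Ev$ is an
isomorphism between the complexifications of $H^1$ and $L^2$. Since $L_\lambda^\pm$ has real
coefficients, $L_\lambda^\pm\in GL(H^1,L^2)$.

Take a smooth function $\theta_+$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$, and
let $\theta_-=1-\theta_+$. Then
\[
L_\lambda\sum_\pm\theta_\pm(L_\lambda^\pm)^{-1}
=I+\sum_\pm\{\theta_\pm'J-\theta_\pm(A_\lambda-A_\lambda^\pm)\}(L_\lambda^\pm)^{-1}.
\]
The matrices in braces belong to $C_d$, so the right side is a compact perturbation of the
identity on $L^2$. Thus $\rge L_\lambda$ contains a closed subspace of finite codimension,
and so is itself closed and of finite codimension. Finally, $\dim\ker L_\lambda\le2N$.
\end{proof}

\begin{theorem}[Secchi and Stuart]\label{explicit}
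Assume (H1) to (H4) and (H$^\infty$). Suppose that, for every $\lambda\in\Lambda$, the
systems $Ju'=A_\lambda^\pm(t)u$ have no characteristic multiplier of modulus one, and that
each of the two maps $g=g^\pm(\cdot,\cdot,\lambda)$ satisfies one of the following
conditions.
\begin{itemize}
\item[(a)] There is a real symmetric matrix $\Gamma$ such that
$\langle g(t,\xi),J\Gamma\xi\rangle>0$ for all $t$ and all $\xi\ne0$.
\item[(b)] $g$ is linear in $\xi$.
\item[(c)] $g(t,\xi)=\nabla G(\xi)$, where $0$ is an isolated zero of $G$.
\end{itemize}
Then $\Lambda$ is admissible. If in addition (A3) holds at $\lambda_0\in\Lambda$, then a
global branch of solutions of \eqref{sys}, \eqref{hom} bifurcates at $\lambda_0$, in the
sense of Theorem \ref{main}.
\end{theorem}

\begin{proof}
Lemma \ref{fred} gives (A1). To check (A2), let $z\in H^1$ satisfy $Jz'=g(t,z)$. In case
(a), the function $\langle\Gamma z,z\rangle$ vanishes at $\pm\infty$, and its derivative
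$2\langle g(t,z),J\Gamma z\rangle$ is nonnegative, and positive wherever $z\ne0$. So $z=0$.
In case (b), $z\in\ker L_\lambda^\pm=\{0\}$. In case (c), $G(z(t))$ is constant and hence
zero. Therefore $z(t)=0$ for large $t$, and $z=0$ by uniqueness. Theorems \ref{proper} and
\ref{main} now apply.
\end{proof}

\noindent\textbf{Remark} \ Theorems 4.11 and 5.5 of \cite{ss} assume also that
$\dim\{T_{\lambda_0}u:u\in N(\lambda_0)\}=k$. We have omitted this condition, since it
follows from (A3).

\section{Appendix}

\noindent\textbf{Proof of Theorem \ref{rab}.}
Let $Y=Z_\Phi\cup\{(\lambda_0,0)\}$ and $I_0=[\lambda_0-\varepsilon,\lambda_0+\varepsilon]$.
The zero set of $\Phi$ is locally compact, $Z_\Phi$ is open in it, and
$Y\cap(I_0\times X)$ is closed in it by hypothesis. Hence $Y$ is locally compact. If the
component of $(\lambda_0,0)$ is compact, then by (D4) it lies in a compact set $K$ that is
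open in $Y$. Choose $[a,b]\subset\Lambda$ with $I_0\cup\pi K\subset(a,b)$.

The parts of $K$ over $[a,\lambda_0-\varepsilon]$ and $[\lambda_0+\varepsilon,b]$ lie in
$Z_\Phi$, so (D3) applies to them. The slices $K_a$ and $K_b$ are empty, so both slices
$K_{\lambda_0\pm\varepsilon}$ have degree zero. Next, (D3) applies to the compact set
\[
\Sigma=\{K\cap(I_0\times X)\}\cup(I_0\times\{0\}),
\]
because its complement among the zeros over $I_0$ is the closed set
$(Y\setminus K)\cap(I_0\times X)$. By additivity, the slices
$\Sigma_{\lambda_0\pm\varepsilon}$ have degrees $\ind\Phi(\lambda_0\pm\varepsilon,\cdot)$.
These two numbers are therefore equal, contrary to hypothesis. \qed

\bigskip
\noindent\textbf{Proof of Lemma \ref{reg}.}
By (H3), the set of $(\xi,\lambda)$ for which $D_\lambda D_\xi^2H(\cdot,\xi,\lambda)$ is
bounded is open and closed. By (H4) it contains the origin, so it is the whole space. Then
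(H3) says that $(\xi,\lambda)\mapsto D_\lambda D_\xi^2H(\cdot,\xi,\lambda)$ is continuous
into $C_b$. The same reasoning applies to $\xi\mapsto D_\xi^2H(\cdot,\xi,0)$, and
integration in $\lambda$ gives (i).

These $C_b$-valued maps are uniformly continuous on bounded sets. Hence
$D_\xi^2H(\cdot,x,\lambda)$ and $D_\lambda D_\xi^2H(\cdot,x,\lambda)$ depend continuously, in
$C_b$, on $(\lambda,x)\in\R\times C_d$. Moreover, $D_\xi^2H(\cdot,x,\lambda)-A_\lambda\in C_d$
because $x(t)\to0$. This gives (ii). The identities
\begin{align*}
F(\lambda,x+u)-F(\lambda,x)&=Ju'-\Big(\int_0^1D_\xi^2H(\cdot,x+su,\lambda)\,ds\Big)u,\\
F(\lambda+\mu,x)-F(\lambda,x)
&=-\mu\Big(\int_0^1\!\!\int_0^1D_\lambda D_\xi^2H(\cdot,sx,\lambda+\sigma\mu)\,ds\,d\sigma\Big)x
\end{align*}
now show that both partial derivatives of $F$ exist and are continuous, with
$D_xF(\lambda,x)u=Ju'-D_\xi^2H(\cdot,x,\lambda)u$. This proves (iii). \qed

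\end{document}
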